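# Exact rate of dynamical fermionization of lattice hard-core bosons at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that lattice hard-core bosons released from a trap fermionize at every nonzero temperature and filling, and we determine how fast. For arbitrary initial states in a box, and for thermal states in a trap, we bound the approach to the fermionic momentum distribution uniformly in the particle number $N$. For thermal states we obtain the exact scaling function of the expansion time $\tau$ over $N$. In the low-filling limit of a harmonic trap, the relative difference between the bosonic and fermionic distributions decays as $(N/\tau)^3$. At any fixed filling it ultimately decays only as $(N/\tau)^{1/2}$. The slow decay comes from the two fronts of the cloud. In the thermodynamic limit they leave features at $k=\pm\pi/2$ that narrow but never lose their height. We give both amplitudes exactly.

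## I. Introduction

When strongly repulsive bosons expand in one dimension, their momentum distribution approaches the distribution of conserved rapidities [1–3]. For hard-core bosons this is the momentum distribution of free fermions. The effect, called dynamical fermionization, has been observed [4] and underlies rapidity measurements with cold atoms [5]. On a lattice, a melting Mott insulator first forms quasicondensates at $k=\pm\pi/2$ [6,7], and fermionization sets in later [8].

Xu and Rigol [9] found numerically that fermionization survives at finite temperature. They treated 25 and 50 particles at low filling, observed a collapse of the data as a function of $\tau/N$, and tentatively fitted the fermionization time by an exponential in the temperature. An emergent Gibbs ensemble for the expanding gas followed [10].

Analytical treatments are mostly for the continuum. They use the scaling solution of the harmonic trap or stationary phase at fixed $N$, and cover finite temperature, finite interactions, anyons and spinor gases [3,11–15]. Large-$N$ formulas have been derived for zero-entropy states by quantum hydrodynamics [16], including the lattice Mott insulator [17]. To our knowledge, neither a bound uniform in $N$ nor the law of approach in the thermodynamic limit has been established.

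Here we establish both. The bound needs no assumption on the initial correlations. The law of approach changes with the order of the low-filling and long-time limits, because a lattice has a maximal group velocity.

Section II sets up the model and the estimates we need. Section III contains the general bound, the scaling function and the low-filling law. Section IV treats the fronts and proves the $(N/\tau)^{1/2}$ law. Section V concludes.

## II. Model and Method

We use an infinite chain, with hopping, lattice spacing, $\hbar$ and $k_B$ equal to one. The gas expands under $\hat H_0$ and is trapped by $\hat H_I$:

$$\hat H_0=-\sum_l(\hat b^\dagger_{l+1}\hat b_l+{\rm H.c.}),\qquad \hat H_I=\hat H_0+\sum_l V(l/R)\,\hat n_l .\tag{1}$$

The trap length is $R\ge1$. The potential $V$ is any continuous function with $V(x)\ge v_0|x|-v_1$ and $v_0>0$. By the thermal state we mean the grand-canonical state of $\hat H_I$ at $T>0$ and any chemical potential $\mu$, with mean particle number $N$.

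Constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $V,T,\mu$ and on the order of any derivative taken. We write $\|\cdot\|_1$ for the $L^1$ norm and $\|\cdot\|_{\rm tr}$ for the trace norm.

Let $\hat f_l$ be the Jordan-Wigner fermions, $\rho_{jl}=\langle\hat b_j^\dagger\hat b_l\rangle$, and $G_{lj}=\langle\hat f_j^\dagger\hat f_l\rangle$. We study

$$n_k(\tau)=\frac1R\sum_{jl}e^{ik(j-l)}\rho_{jl}(\tau),\qquad \delta n_k(\tau)=\frac{\|n_k(\tau)-n_k^f\|_1}{\|n_k^f\|_1},\tag{2}$$

where $n_k^f$ is the conserved fermionic distribution. The second quantity is the measure of fermionization used in Refs. [2,9].

In the thermal state $G(0)=F(h)$, with $F(E)=[e^{(E-\mu)/T}+1]^{-1}$ and $h=h_0+V(X/R)$. Here $h_0=-2\cos k$ and $X$ is the position operator. The matrix $e^{-h/T}$ is symmetric with nonnegative entries, so it is bounded by the diagonal matrix of its row sums. By the Feynman-Kac formula, the $j$th row sum is $e^{2/T}\,\mathbb E_j\exp[-\int_0^{1/T}V(X_t/R)dt]$, for a walk that starts at $j$ and makes a Poisson number of steps with mean $2/T$. Hence

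$$G(0)\le e^{-(h-\mu)/T}\le{\rm diag}(\gamma_j),\qquad \gamma_j=Ce^{-c|j|/R}.\tag{3}$$

**Lemma 1.** In any state, for $j<l$,

$$|\rho_{jl}-G_{lj}|\le\sum_{j<m<l}\langle(\hat n_j+\hat n_l)\hat n_m\rangle .\tag{4}$$

*Proof.* The difference equals $-2\langle\hat f_j^\dagger\hat Q\hat f_l\rangle$, where $\hat Q$ projects on an odd number of particles strictly between $j$ and $l$. By Cauchy-Schwarz its modulus is at most $\langle(\hat n_j+\hat n_l)\hat Q\rangle$. Finally, $\hat Q\le\sum_{j<m<l}\hat n_m$. ∎

For Gaussian states we use the determinant representation of Refs. [9,18] in the following form. Choose vectors $a_m$ with $\langle a_l,a_j\rangle=G_{lj}$, and define $\mathcal D(A,E)=\partial_t\det(1-2A+tE)|_{t=0}$. Then

$$\rho_{jl}=\mathcal D(A,E),\qquad A=\sum_{j\le m<l}|a_m\rangle\langle a_m|,\qquad E=|a_j\rangle\langle a_l| ,\tag{5}$$

because the determinant is the expectation value of $(1+t\hat f_j^\dagger\hat f_l)\prod_{j\le m<l}(1-2\hat n_m)$. The nonzero spectrum of $A$ is that of a principal block of $G$. Thus $0\le A\le1$ and

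$$\sigma(A):={\rm Tr}\,A(1-A)\ge\sum_{j\le m<l}(G-G^2)_{mm}.\tag{6}$$

**Lemma 2.** If $A$ and $Z$ are trace class and $0\le A\le1$, then

$$|\det(1-2A+Z)|\le e^{-2\sigma(A)+\|Z\|_{\rm tr}}.\tag{7}$$

The $n$th derivative at $Z=0$ in directions $Z_1,\dots,Z_n$ is at most $e^{n-2\sigma(A)}\prod_i\|Z_i\|_{\rm tr}$ in modulus.

*Proof.* Apply Hadamard's inequality in an orthonormal eigenbasis $\{e_i\}$ of $Z^\dagger Z$. There $\sum_i\|Ze_i\|=\|Z\|_{\rm tr}$, and $\|(1-2A)e_i\|\le1-2\langle e_i,A(1-A)e_i\rangle$. This gives Eq. (7). Cauchy's formula on the circles $|t_i|=1/\|Z_i\|_{\rm tr}$ gives the derivatives. ∎

Since $\sigma$ is concave, integration along the segment between two such operators yields

$$|\mathcal D(A,E)-\mathcal D(A',E)|\lesssim\|E\|_{\rm tr}\|A-A'\|_{\rm tr}\,e^{-2\min[\sigma(A),\sigma(A')]}.\tag{8}$$

For a homogeneous Gaussian state with fermionic occupations $w(k)$, take $a_m=\sqrt w\,e^{-ikm}$ in $L^2(dk/2\pi)$. Let $\beta_w(r)=\rho_{0r}$ and

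$$g_w(r)=\int\frac{dk}{2\pi}we^{ikr},\qquad \sigma_w=\int\frac{dk}{2\pi}w(1-w),\qquad B_w(k)=\sum_r\beta_w(r)e^{-ikr}.\tag{9}$$

The bosonic distribution $B_w$ is nonnegative and has the same integral as $w$. Lemmas 1 and 2, together with Wick's theorem, give

$$|\beta_w(r)-g_w(r)|\le2|r|\,g_w(0)^2,\qquad |\beta_w(r)|\lesssim g_w(0)\,e^{-2\sigma_w|r|}.\tag{10}$$

For integrable occupations $\vartheta(p)$ on the real line, define $g_\vartheta$ and $\sigma_\vartheta$ in the same way, and let $e_t=\sqrt\vartheta\,e^{-ipt}$. Lenard's formula [19] for the continuum gas reads, for $\xi\ge0$,

$$\beta^c_\vartheta(\xi)=\mathcal D\Big(\int_0^\xi|e_t\rangle\langle e_t|\,dt,\ |e_0\rangle\langle e_\xi|\Big).\tag{11}$$

We extend it to $\xi<0$ by conjugation and set $B^c_\vartheta(p)=\int\beta^c_\vartheta(\xi)e^{-ip\xi}d\xi$. Expanding to first order in $A$, and bounding the remainder by Lemma 2, gives (with $g=g_\vartheta$)

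$$\beta^c_\vartheta(\xi)-g(\xi)=-2\int_0^\xi[g(0)g(\xi)-g(t)g(\xi-t)]\,dt+O\big(\xi^2g(0)^3\big).\tag{12}$$

**Lemma 3.** Suppose that $w_\epsilon(k_0+\epsilon p)\to\vartheta(p)$ in $L^1(dp)$ as $\epsilon\to0$, with $\sigma_\vartheta>0$. Then $B_{w_\epsilon}(k_0+\epsilon p)\to B^c_\vartheta(p)$ in $L^1(dp)$. Both lattice functions are set to zero for $|p|>\pi/\epsilon$.

*Proof.* The square roots of the occupations converge in $L^2$. For $\epsilon r\to\xi$, the sum in Eq. (5) is therefore a Riemann sum that converges in trace norm. Hence $\epsilon^{-1}e^{-ik_0r}\beta_{w_\epsilon}(r)\to\beta^c_\vartheta(\xi)$. Equation (10) bounds this quantity by a fixed decaying exponential of $\epsilon|r|$, so the distributions converge pointwise. They are nonnegative, and their integrals tend to $\int\vartheta=\int B^c_\vartheta$. Scheffé's lemma gives $L^1$ convergence. ∎

## III. Fermionization

### A. Momentum distribution for arbitrary initial states

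Let $d_r(\tau)=\int\frac{dk}{2\pi}e^{ikr}[n_k(\tau)-n_k^f]$, so that $d_0=d_1=0$ and $d_{-r}=d_r^*$.

**Theorem 1.** Let the initial state be either (i) any pure or mixed state with no particles outside $|l|\le R$, or (ii) the thermal state. For all $R\ge1$, $\tau>0$ and $r\ge2$,

$$|d_r(\tau)|\le C\,\frac R\tau\;r\ln r .\tag{13}$$

In case (i), $C$ is an absolute constant.

Every smooth average over momenta thus fermionizes with an error $O(R/\tau)$. At fixed filling this is $O(N/\tau)$.

*Proof.* Let $\phi_j=e^{ih_0\tau}\delta_j$. In case (i), let $\gamma$ be the indicator function of $|l|\le R$. In case (ii), take $\gamma$ from Eq. (3). In both cases $\langle\hat n_j\hat n_l\rangle_\tau$ is at most the Gram determinant of $\gamma^{1/2}\phi_j$ and $\gamma^{1/2}\phi_l$.

In case (i), for a pure state, $\langle\hat n_j\hat n_l\rangle_\tau=\|\hat f(\gamma\phi_j)\hat f(\gamma\phi_l)\Psi\|^2$. The squared operator norm of a product of two annihilators is their Gram determinant. Mixed states follow by convexity. In case (ii), Wick's theorem gives the Gram determinant with $G(0)$ in place of $\gamma$, and the determinant is monotone on positive matrices.

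By Lagrange's identity, the number of pairs at distance $d$ then satisfies

$$\mathcal P_d:=\sum_j\langle\hat n_j\hat n_{j+d}\rangle_\tau\le\sum_{m\ge1}\Pr(m\to d)\sum_a\gamma_a\gamma_{a+m}\lesssim R\sum_{m\ge1}e^{-cm/R}\Pr(m\to d).\tag{14}$$

Here $\Pr(m\to d)$ is the probability that two fermions started $m$ sites apart are $d$ sites apart at time $\tau$. At total momentum $2\kappa$, their separation hops on a half-line with amplitude $2\cos\kappa$. Thus

$$\Pr(m\to d)=\frac2\pi\int_0^{\pi/2}|\psi(4\tau\cos\kappa)|^2d\kappa,\qquad \psi(z)=\frac2\pi\int_0^\pi\sin(qd)\sin(qm)\,e^{iz\cos q}dq .\tag{15}$$

Suppose $d,m\le\tau/2$. For $\kappa\le\pi/3$ we use $|\psi(z)|\le|J_{d-m}(z)|+|J_{d+m}(z)|$ and the uniform Bessel bound $|J_n(z)|\lesssim z^{-1/2}$ for $|n|\le z/2$. This range contributes $O(1/\tau)$. For $\kappa\ge\pi/3$ we have $|d\kappa|\lesssim|dz|/\tau$, and Plancherel's theorem gives

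$$\int_{\mathbb R}|\psi|^2dz=\frac8\pi\int_0^\pi\frac{\sin^2(qd)\sin^2(qm)}{\sin q}dq\lesssim1+\ln d .$$

Hence $\Pr(m\to d)\lesssim(1+\ln d)/\tau$.

Unitarity gives $\sum_m\Pr(m\to d)=1$, so the terms with $m>\tau/2$ in Eq. (14) contribute $\lesssim Re^{-c\tau/R}\lesssim R^2/\tau$. Therefore $\mathcal P_d\lesssim R^2(1+\ln d)/\tau$ for $d\le\tau/2$. Lemma 1 gives $|d_r|\le(2/R)\sum_{d=1}^{r-1}\mathcal P_d$, which proves Eq. (13) for $r\le\tau/2$. For larger $r$ it follows from $|d_r|\le2N/R\lesssim1$. ∎

### B. Scaling function

Theorem 1 does not control $\delta n_k$, which is sensitive to narrow features in $k$. For thermal states we can compute the thermodynamic limit of $\delta n_k$. Set $s=\tau/R$ and

$$W(y,k)=F\big(-2\cos k+V(y)\big),\qquad w_x(k)=W(x-2s\sin k,\,k).\tag{16}$$

This is the familiar hydrodynamic occupation of free fermions [17,20]. Note that $W(y,k)\lesssim e^{-c|y|}$.

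**Theorem 2.** For the thermal state and every $s\ge0$, as $R\to\infty$,

$$n_k(sR)\to\int B_{w_x}(k)\,dx,\qquad n_k^f\to\int w_x(k)\,dx\qquad\text{in }L^1(dk).\tag{17}$$

In particular $N/R\to\tilde\rho=\iint W\,dy\,dk/2\pi$, and

$$\delta n_k(sR)\to\delta(s)=\frac{\|D_s\|_1}{2\pi\tilde\rho},\qquad D_s=\int(B_{w_x}-w_x)\,dx .\tag{18}$$

Since $s=\tilde\rho\,\tau/N$ in the limit, this proves the data collapse of Ref. [9] and identifies the curve.

*Proof.* We have $e^{-ih_0\tau}Xe^{ih_0\tau}=X-2\tau\sin k$, so

$$G(sR)=F\big(h_0+V(X/R-2s\sin k)\big).\tag{19}$$

This is the emergent Gibbs ensemble of Ref. [10].

Move the origin to a site $j$ with $j/R\to x$. The argument of $V$ converges to $x-2s\sin k$ on finitely supported vectors, which form a common core. This implies strong resolvent convergence, and hence strong convergence of all bounded continuous functions of the operator [21]. Strong resolvent convergence is therefore preserved on applying $V$. It is also preserved on adding the bounded operator $h_0$. Thus the shifted $G$ tends strongly to multiplication by $w_x$.

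It follows that $\rho_{j,j+r}\to\beta_{w_x}(r)$, that $(G-G^2)_{jj}\to\sigma_{w_x}>0$, and that $G_{j+r,j}\to g_{w_x}(r)$ in $\ell^2(r)$. These limits are uniform for $|j|\le MR$, because they hold along every sequence $j/R\to x$ and are continuous in $x$.

Restrict $\rho$ to $|j|,|l|\le MR$. By Eq. (6) and Lemma 2, its entries decay exponentially in $|j-l|$, at a rate independent of large $R$. Its momentum distribution therefore converges uniformly to $\int_{-M}^MB_{w_x}dx$. The columns of $G$ with $|j|\le MR$ likewise give $\int_{-M}^Mw_x\,dx$, with convergence in $L^2(dk)$.

The omitted parts have trace norm at most $2\sqrt{NN_{\rm out}}$, where $N_{\rm out}$ is the mean number of particles at $|j|>MR$. Their contributions to the distributions have $L^1$ norm at most $2\pi/R$ times this. At $s=0$, Eq. (3) and dominated convergence give $N/R\to\tilde\rho$. Since $N$ is conserved, $N_{\rm out}/R\to\int_{|x|>M}g_{w_x}(0)\,dx$, which vanishes as $M\to\infty$. ∎

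### C. Low site occupations

The regime of Ref. [9] corresponds to $V(x)=x^2$, $T=\epsilon^2T'$ and $\mu=-2+\epsilon^2\mu'$, with $\epsilon\to0$. In this subsection constants depend on $T'$ and $\mu'$. Define

$$\vartheta_y(p)=\frac1{e^{(p^2+y^2-\mu')/T'}+1},\qquad n(y)=\int\frac{dp}{2\pi}\vartheta_y,\qquad K(y)=\int\frac{dp}{2\pi}p^2\vartheta_y .$$

**Theorem 3.** As $\epsilon\to0$, $\delta(s)$ has a limit $\delta_c(s)$, and

$$\lim_{s\to\infty}s^3\delta_c(s)=\mathcal A_c=\frac{\big\|\,|\partial_y|^3(nK)\big\|_1}{24\int n\,dy}>0 .\tag{20}$$

Here $|\partial_y|^3$ multiplies the Fourier component $e^{iry}$ by $|r|^3$.

*Proof.* Let $\lambda=\sqrt{1+4s^2}$. Completing the square shows that $w_{\epsilon\lambda y}(\epsilon p)\to\vartheta_y(\lambda p-2sy)$, with Gaussian domination in $(y,p)$ at fixed $s$. This is the scaling solution of Refs. [3,11].

By Lemma 3, $\delta_c=\|D^c\|_1/(2\pi\int n\,dy)$, where $D^c(p)=\int d(r)e^{-ipr}dr$. The covariance of Eq. (11) under boosts and dilations gives

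$$d(r)=\int e^{2isyr/\lambda}\,\Delta(y,r/\lambda)\,dy,\qquad \Delta(y,\xi)=\beta^c_{\vartheta_y}(\xi)-g_{\vartheta_y}(\xi).\tag{21}$$

Inserting $g(t)=n-Kt^2/2+O(t^4)$ into the first term of Eq. (12) gives $nK\xi^3/3$. The terms of order $m=2,3$ in $A$ are $m$-fold integrals over $[0,\xi]$ of determinants whose $m+1$ rows agree up to $O(\xi)$. They are $O(\xi^4)$, as is the rest of the expansion. Thus

$$\Delta(y,\xi)=\tfrac13nK|\xi|^3+O(\xi^4),\tag{22}$$

which is the known contact singularity [22].

Next, $n(y)\asymp\sigma_{\vartheta_y}\asymp e^{-y^2/T'}$ and $\|\partial_y^a\partial_t^be_t\|\lesssim(1+|y|)^a\sqrt n$. Differentiating Eq. (11) produces powers of $1+n\xi$, which the factor $e^{-2\sigma_{\vartheta_y}\xi}$ from Lemma 2 absorbs. Every mixed derivative of $\Delta$ on $\xi\ge0$ is therefore $O(e^{-cy^2})$. With Eq. (22), Taylor's theorem gives

$$|\partial_y^a\partial_\xi^b\Delta|\lesssim|\xi|^{3-b}e^{-cy^2},\qquad b=0,1 .$$

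Five integrations by parts in $y$ now bound $\lambda^3d(r)$ and $\lambda^3d'(r)$ by $C(1+|r|)^{-2}$ for $s\ge1$. Hence $\lambda^3d(r)\to\frac13|r|^3\int nKe^{iyr}dy$ in the Sobolev space $H^1$. By Cauchy-Schwarz the Fourier transforms converge in $L^1$, so $\lambda^3D^c\to\frac{2\pi}3|\partial|^3(nK)$. Since $\lambda/s\to2$ and $nK$ is a nonzero Schwartz function, Eq. (20) follows. ∎

At high temperature $\int n\,dy\simeq e^{\mu'/T'}T'/2$ and $nK\simeq T'^2e^{2(\mu'-y^2)/T'}/8\pi$, with all derivatives. Therefore

$$\mathcal A_c\simeq\frac{\big\|\,|\partial_y|^3e^{-y^2}\big\|_1}{24\pi}\,\frac{\tilde\rho}T\qquad(T\gg\tilde\rho).\tag{23}$$

The scaled time after which $\delta_c$ stays below a threshold $\delta_0\to0$ is asymptotic to $(\mathcal A_c/\delta_0)^{1/3}$. Its coefficient falls as $T^{-1/3}$. The exponential fit of Ref. [9], made at $\delta_0=0.05$, thus does not extend to this limit.

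## IV. Remnants of quasicondensation

### A. Long-time law at fixed filling

At long times, an interior point of the cloud contains two narrow groups of momenta, near $k$ and $\pi-k$, with density of order $1/s$. At the fronts $x=\pm2s$ the two groups merge, and the density is of order $s^{-1/2}$.

The gas at distance $z$ ahead of either front is described by the continuum occupations $\vartheta^\pm_z(p)=F\big(V(\pm(z+p^2))\big)$. Fix a smooth nonincreasing function $\eta$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. For $M=2,4,8,\dots$ define

$$\Phi^M_\pm(p)=\int\eta(-z/M)\,\big[B^c_{\vartheta_z^\pm}(p)-\vartheta_z^\pm(p)\big]\,dz .\tag{24}$$

Let $\ell=\int F(V(y))\,dy>0$, which is the limit of $n^f_{k=\pi/2}$.

**Theorem 4.** For every $V$ as in Sec. II, every $T>0$ and every $\mu$, the limits $\Phi_\pm=\lim_M\Phi^M_\pm$ exist in $L^1$. As $s\to\infty$,

$$\Big\|D_s(k)-\sum_\pm\Phi_\pm\big(\sqrt s\,(k\mp\pi/2)\big)\Big\|_1=o(s^{-1/2}).\tag{25}$$

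The profiles are nonzero, because as $\xi\to0$

$$\int\frac{dp}{2\pi}\Phi_\pm(p)e^{ip\xi}=\frac{\ell^2}{2\pi^2}|\xi|+O(\xi^2).\tag{26}$$

Consequently,

$$\lim_{s\to\infty}\sqrt s\;\delta(s)=\frac{\|\Phi_+\|_1+\|\Phi_-\|_1}{2\pi\tilde\rho}\in(0,\infty).\tag{27}$$

Fermionization in the sense of $\delta n_k$ therefore holds at all nonzero temperatures and all fillings, with exponent exactly $1/2$. It is not uniform in $k$. Each $\Phi_\pm$ is nonzero with zero integral, so it is positive on a set of positive measure. Within $O(s^{-1/2})$ of $\pm\pi/2$, the bosonic distribution thus exceeds the fermionic one by an amount that does not decay.

Equations (25) and (26) also show that Theorem 1 is sharp up to its logarithm. If $r$ is a multiple of 4 and $r/\sqrt s\to\xi>0$, then $\lim_{R\to\infty}d_r=(\ell^2/\pi^2)(r/s)[1+O(\xi)+o(1)]$.

### B. Interior of the cloud

Let $u(x)=s-x^2/4s$, so that $u(2s\sin k)=s\cos^2k$. We use the partition of unity

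$$1=\eta(u/M)+\sum_{U=2M,4M,\dots}\chi_U(x),\qquad \chi_U=\eta(u/U)-\eta(2u/U).$$

**Lemma 4.** For $U\ge4$,

$$\Big\|\int\chi_U(x)\,(B_{w_x}-w_x)\,dx\Big\|_1\lesssim s^{-1/2}U^{-1/6}.\tag{28}$$

*Proof.* We may assume $U\le2s$, since otherwise $\chi_U=0$. Set $\Theta=\sqrt{U/s}$ and $\nu=\Theta/U$, so the right side of Eq. (28) is $\Theta U^{-2/3}$. On the support of $\chi_U$ we have $U/2\le u\le2U$ and $u\le2s-|x|\le2u$. This support has length $O(U)$, and $|\partial_x^n\chi_U|\lesssim U^{-n}$.

*Step 1: two branches.* Let $y=x-2s\sin k$. Write $w_x=w^{(1)}+w^{(2)}+w^{(3)}$, where the first two terms are the restrictions to $|y|\le U/4$ with $\cos k>0$ and $\cos k<0$. On their supports $\Theta/2\le|\cos k|\le3\Theta/2$ and $k=k_a(x-y)$, with $k_1(x)=\arcsin(x/2s)$ and $k_2=\pi-k_1$. From $k_1'(x)=(4s^2-x^2)^{-1/2}$ we obtain, at these arguments,

$$|k_a'|\asymp\nu,\qquad |k_a^{(n+1)}|\lesssim\nu U^{-n}.\tag{29}$$

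We label the quantities of Eq. (9) by $a=1,2,3$. Changing variables to $y$ gives $g_a(0)\asymp\sigma_a\asymp\nu$ for $a=1,2$. A unit interval of $y$ corresponds to a set of $k$ of measure $O(s^{-1/2})$, so $g_3(0)\lesssim\nu e^{-cU}$.

Let $\Pi_a(r)=\det(1-2A_a)$ be the mean parity of $|r|$ consecutive sites in the state $w^{(a)}$. Define

$$\tilde\beta=\beta_1\Pi_2+\beta_2\Pi_1,\qquad \tilde w=w^{(1)}+w^{(2)}.$$

Each $\Pi_a$ is a two-point function of parity strings, so it is positive definite, as is $\beta_a$. The Fourier series $\tilde B$ of $\tilde\beta$ is therefore nonnegative. Equation (10) and $|1-\Pi_a|\le2|r|g_a(0)$ give

$$|\beta_{w_x}(r)-g_{w_x}(r)|+|\tilde\beta(r)-g_{\tilde w}(r)|\lesssim\nu^2|r| .\tag{30}$$

Let $\Lambda$ consist of at most two points or arcs. Mollifying an indicator function gives a function $0\le\varphi\le1$ that vanishes within distance $\omega/2$ of $\Lambda$, equals 1 beyond distance $\omega$, and has Fourier coefficients with $\sum_r|r\varphi_r|\lesssim1/\omega$. Testing Eq. (30) against $\varphi$ yields, for $(B,w)=(B_{w_x},w_x)$ or $(\tilde B,\tilde w)$,

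$$\int_{{\rm dist}(k,\Lambda)>\omega}B\,dk\le\int_{{\rm dist}(k,\Lambda)>\omega/2}w\,dk+\frac{C\nu^2}\omega .\tag{31}$$

*Step 2: interference between the branches.* For $r\ge1$, the block of $A$ that connects the two branches has kernel

$$\sqrt{w^{(1)}(k)\,w^{(2)}(k')}\;\frac{1-e^{-ir(k-k')}}{1-e^{-i(k-k')}} .$$

The identity

$$\frac1{1-e^{-i(k-k')}}=\frac{e^{ik}-e^{-ik'}}2\int_0^\infty e^{-t\cos k}\,e^{t\cos k'}dt$$

writes this block as an integral of four rank-one operators, each of trace norm $O(\nu e^{-t\Theta})$. Its trace norm is thus $O(\nu/\Theta)=O(1/U)$, uniformly in $r$. The blocks involving $w^{(3)}$ have trace norm $O(\nu re^{-cU})$.

Moreover, $\mathcal D(A_1\oplus A_2\oplus0,E)=\tilde\beta+g_3\Pi_1\Pi_2$. Equations (6)–(8) therefore give

$$|\beta_{w_x}(r)-\tilde\beta(r)|\lesssim\frac\nu U\,e^{-c\nu|r|},\qquad \|B_{w_x}-\tilde B\|_{L^2}\lesssim\frac{\sqrt\nu}U .$$

Take $\Lambda=\{k_1(x),k_2(x)\}$ and $\omega=\nu U^{2/3}$. Within distance $\omega$ of $\Lambda$, use Cauchy-Schwarz. Outside, use Eq. (31). Its first term is $O(\nu e^{-cU^{2/3}})$, because it involves only $|y|\gtrsim U^{2/3}$. The result is

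$$\|B_{w_x}-\tilde B\|_1\lesssim\nu U^{-2/3}.\tag{32}$$

After integration over $x$, this error and $w^{(3)}$ together contribute $O(\Theta U^{-2/3})$.

*Step 3: cancellation in the integral over $x$.* It remains to bound $\tilde D=\int\chi_U(\tilde B-\tilde w)\,dx$. We claim that its Fourier coefficients obey

$$|\tilde d_r|\lesssim\Theta\,\min\big\{\Theta|r|/U,\ (\Theta|r|)^{-4}\big\}.\tag{33}$$

The first bound follows from Eq. (30). For the second, we treat $\tilde w$ and $\tilde B$ separately.

The function $\int\chi_U\tilde w\,dx=\int_{|y|\le U/4}\chi_U(y+2s\sin k)W(y,k)\,dy$ has support of measure $O(\Theta)$ and fourth derivative $O(\Theta^{-4})$. Its coefficients therefore obey the second bound.

For $\tilde B$, change variables from $k$ to $y$ on each branch. The vectors $a_m$ become $e^{-imk_a(x)}\alpha_m$, with $\alpha_m$ in the fixed space $L^2([-U/4,U/4])$:

$$\alpha_m(y)=\Big[\tfrac1{2\pi}|k_a'(x-y)|\,W\big(y,k_a(x-y)\big)\Big]^{1/2}e^{-im[k_a(x-y)-k_a(x)]}.$$

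No derivative of $V$ arises when we differentiate in $x$. All $k$ derivatives of $\ln W$ are bounded, and $\nu\lesssim1/U$. By Eq. (29), $|\partial_x^n[k_a(x-y)-k_a(x)]|\lesssim|y|\nu U^{-n}$. Hence

$$\|\partial_x^n\alpha_m\|\lesssim\sqrt\nu\,U^{-n}(1+\nu r)^n,\qquad 0\le m\le r .$$

The phases $e^{-imk_a(x)}$ cancel in $A_a$ and leave a factor $e^{irk_a(x)}$ in $E$. Thus $\tilde\beta(r)=\sum_{a=1,2}e^{irk_a(x)}H_a(x,r)$. Lemma 2 gives $|\partial_x^nH_a|\lesssim\nu U^{-n}$, since its factor $e^{-c\nu r}$ absorbs all powers of $1+\nu r$. By Eq. (29), each integration by parts in $x$ gains a factor $(r\nu U)^{-1}=(\Theta r)^{-1}$. Four of them prove Eq. (33).

Splitting the sum at $\Theta|r|=U^{1/5}$ gives $\sum_r|\tilde d_r|^2\lesssim\Theta U^{-7/5}$. Now take $\Lambda=\{|\cos k|\le3\Theta/2\}$ and $\omega=\Theta$. Within distance $\omega$ of $\Lambda$, Cauchy-Schwarz bounds the $L^1$ norm of $\tilde D$ by $C\Theta U^{-7/10}$. Outside, $\tilde w=0$, and Eq. (31) gives $CU\nu^2/\Theta=C\Theta/U$. Both terms are $O(\Theta U^{-2/3})$. ∎

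### C. Front profile

*Proof of Theorem 4.* Fix $M$ and let $s>2M$. The support of $\eta(u/M)$ then has two components. On the right one, $x=2s+z$ with $z\ge-4M$, and $u\to-z$ as $s\to\infty$. Also

$$w_x\big(\tfrac\pi2+\tfrac p{\sqrt s}\big)=W\Big(z+2s\big(1-\cos\tfrac p{\sqrt s}\big),\ \tfrac\pi2+\tfrac p{\sqrt s}\Big)\to\vartheta_z^+(p),$$

and the left side is at most $Ce^{-c(z+4p^2/\pi^2)}$ for $|p|\le\pi\sqrt s$. The left front is the mirror image, and $\Phi^M_\pm$ are even. Lemma 3 and dominated convergence give

$$\Big\|\int\eta(u/M)(B_{w_x}-w_x)\,dx-\sum_\pm\Phi_\pm^M\big(\sqrt s\,(k\mp\pi/2)\big)\Big\|_1=o(s^{-1/2}).\tag{34}$$

Subtract Eq. (34) at $M$ from the same statement at $2M$, and apply Lemma 4 with $U=2M$. The two rescaled profiles have vanishing overlap, so $\|\Phi_\pm^{2M}-\Phi_\pm^M\|_1\lesssim M^{-1/6}$. The limits $\Phi_\pm$ therefore exist. All shells with $U\ge2M$ together contribute $O(s^{-1/2}M^{-1/6})$ to $D_s$. Letting $s\to\infty$ and then $M\to\infty$ proves Eq. (25).

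For Eq. (26), take $\xi>0$ and insert Eq. (12) into Eq. (24). The density $g_{\vartheta_z^\pm}(0)$ is $O(e^{-cz})$ for $z>0$ and $O((1+|z|)^{-1/2})$ for $z<0$. Its cube is integrable, so the remainder contributes $O(\xi^2)$ uniformly in $M$.

In the quadratic term, call the two momenta $P\pm q$, and let $S(t)=\sin t/t$. Carrying out the $t$ integral turns this term into

$$-\frac{2\xi}{\pi^2}\int_0^\infty dq\int dP\ \vartheta_z^\pm(P+q)\,\vartheta^\pm_z(P-q)\cos(P\xi)\;q\,\partial_qS(q\xi).$$

Change variables from $(z,P)$ to $y=z+(P+q)^2$ and $y'=z+(P-q)^2$, for which $dy\,dy'=4q\,dz\,dP$. The integral of the quadratic term against $\eta(-z/M)$ becomes

$$-\frac\xi{2\pi^2}\iint F(V(\pm y))\,F(V(\pm y'))\,I_M\,dy\,dy',\qquad I_M=\int_0^\infty\eta(-z/M)\cos(P\xi)\,\partial_qS(q\xi)\,dq,\tag{35}$$

where now $P=(y-y')/4q$ and $-z=q^2+P^2-(y+y')/2$.

Replacing $\cos(P\xi)$ by 1 changes $I_M$ by at most $\frac14|y-y'|\,\xi^2\int_0^\infty|S'(t)|\,dt/t$, and this integral is finite. Since $-z$ is convex in $q$, the cutoff $\eta(-z/M)$ is an average of indicator functions of intervals $(q_1,q_2)$. Their endpoints tend to $0$ and $\infty$ as $M\to\infty$. The remaining integral is thus an average of $S(q_2\xi)-S(q_1\xi)$. It is bounded by 2 in modulus and tends to $-1$.

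Dominated convergence in Eq. (35) gives $\ell^2\xi/2\pi^2+O(\xi^3)$, which proves Eq. (26). Equation (27) follows from Eqs. (18), (25) and (26). ∎

The front profile is related to the effective cooling found in Ref. [9]. Formally inserting a linear potential $V(y)=V_1Ry$ makes $\vartheta_z^+$ a thermal distribution in $k-\pi/2$ at temperature $T/(V_1\tau)$. This is the late-time form of their $T/\sqrt{1+(V_1\tau)^2}$. Their description holds only while a Mott domain survives. Theorem 4 shows that the fronts remain visible in $n_k$ at all late scaled times, and that no Mott domain is needed.

## V. Conclusions

We proved dynamical fermionization of lattice hard-core bosons with an $O(R/\tau)$ bound on smooth momentum averages. The bound is uniform in the particle number and holds for arbitrary initial states in a box. For trapped thermal states we derived the exact scaling function of $\delta n_k$ and its long-time behavior.

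The decay is $(N/\tau)^3$ if the low-filling limit of a harmonic trap is taken first, and $(N/\tau)^{1/2}$ at any fixed filling. The two laws are compatible because $\ell$ is exponentially small in $1/T$ in the low-filling limit. We therefore expect the slow law to matter in practice when $k=\pm\pi/2$ is appreciably occupied. Rapidity measurements on a lattice then carry a persistent systematic error near those momenta.

Theorems 2–4 require $T>0$ and take the thermodynamic limit before the long-time limit. They do not give the law of approach at $T=0$, or the finite-size time at which the front features fade.
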